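# UNIFORM INF-SUP STABILITY OF UNDERINTEGRATED QUADRILATERAL ELEMENTS AND THREE-FIELD POROELASTICITY WITHOUT PRESSURE STABILIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous $\mathbb Q_r$ displacements with discontinuous $\mathbb Q_{r-1}$ pressures, whose lowest order case is the $Q_1$–$P_0$ element, are the standard example of an unstable mixed method. We prove that this pair is stable when the gradient is measured with the $r\times r$ Gauss rule and the normal boundary condition is imposed at Gauss points. On a convex polygon the inf-sup constant is at least one, for every degree and every mesh of convex quadrilaterals, however distorted or stretched. The result is extended to nonconvex polygons and, on shape regular meshes with a grading condition, to clamped and traction boundaries, where it also yields a Korn inequality. This leads to a symmetric, locally conservative method for three-field poroelasticity with no pressure stabilization, no enrichment and no interior hourglass control. Its error is of optimal order on unstructured meshes, with a constant independent of the permeability and of the Lamé parameter $\lambda$.

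**1. Introduction.** At low permeability or short times, a saturated poroelastic medium behaves like an incompressible solid. The displacement and pressure spaces must then satisfy the inf-sup condition, and the cheapest choices produce pressure oscillations [20]. Berger, Bordas, Kay and Tavener [2] keep vertex displacements and piecewise constant pressures by adding a pressure jump term to the mass balance. They also record its drawbacks: the parameter has to be tuned to the problem, and the added term alters the fluid mass. Parameter-robust alternatives rely on a richer displacement space [10, 22] or on continuous pressures [16].

We show that on quadrilaterals neither a pressure stabilization nor a different pair of spaces is needed. Let $D\mathbf v$ denote the gradient of a continuous piecewise $\mathbb Q_r$ field, sampled at the $r\times r$ Gauss points of each cell. For $r=1$ this is the one-point quadrature of engineering codes [7]. If $\Omega$ is convex, then
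$$\sup_{\mathbf v}\frac{(q,\nabla\cdot\mathbf v)}{\|D\mathbf v\|}\ \ge\ \|q\| \tag{1.1}$$
for every discontinuous piecewise $\mathbb Q_{r-1}$ function $q$ of mean zero. The supremum is over fields whose normal component vanishes at the Gauss points of the boundary edges. The constant in (1.1) is that of the continuous problem, and no regularity or structure of the mesh is assumed. Reduced integration is usually distrusted because it gives little energy to hourglass fields. These, however, are the fields that control checkerboard pressures.

In the full $H^1$ norm, with Dirichlet conditions, the pair has spurious modes on rectangular grids. For $r=1$ its inf-sup constant is of order $h$ even after they are removed [4, 13]. The convergence proofs for this pair, or equivalently for selective reduced integration [17], use rectangular meshes or a macroelement structure [13, 21]. Stability can be recovered by reducing the pressure space to $\mathbb Q_{r-2}$, with a constant of order $r^{-1/2}$ [24], or to $\mathbb P_{r-1}$ [3]. Neither remedy is available for $r=1$.

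The closest earlier results concern $r=1$. In that case $D$ is the gradient of the nonconforming element of Park and Sheen [19], and also that of discrete duality finite volume (DDFV) schemes. Kim, Yim and Sheen [14] prove stability on uniform square grids after a one-dimensional modification. Boyer, Krell and Nabet [5] prove stability of DDFV for particular mesh families, in some cases up to one mode. On general meshes the DDFV analysis of [15] uses a pressure stabilization. For scalar problems, convergence without hourglass control was studied in [12]. Our boundary conditions differ from those of [5, 14], and the difference is essential, since the checkerboard mode survives if both components are prescribed at all boundary Gauss points.

Three ideas are borrowed. For $r=1$, the Helmholtz decomposition of Lemma 3.2 is that of [6]. The reduction of $\int\det\nabla\boldsymbol\phi$ to a boundary term follows the regularity theory on convex domains [9]. The duality between the divergence and Korn inequalities in the plane is classical [11].

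Section 2 defines the model and the method. Section 3 proves (1.1) and its extension to general polygons. Section 4 treats clamped and traction boundaries and establishes unique solvability. An energy estimate follows in Section 5, and the error estimate in Section 6.

**2. The poroelastic model.**

**2.1. Governing equations.** Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz polygon. As in [2], the constituents are incompressible. In units with $2\mu=1$ the equations are
$$-\nabla\cdot\sigma=\mathbf f,\qquad \sigma=\varepsilon(\mathbf u)+(\lambda\nabla\cdot\mathbf u-p)I, \tag{2.1a}$$
$$k^{-1}\mathbf z+\nabla p=\mathbf b,\qquad \nabla\cdot(\mathbf u_t+\mathbf z)=g \tag{2.1b}$$
in $\Omega\times(0,T]$, with $\mathbf u(0)=\mathbf u^0$ and
$$\mathbf u=0\text{ on }\Gamma_D,\quad \sigma\mathbf n=\mathbf g_N\text{ on }\Gamma_N,\quad \mathbf z\cdot\mathbf n=0\text{ on }\Gamma_F,\quad p=0\text{ on }\Gamma_P .$$
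Here $\lambda\ge0$ is a constant, and $k$ is a bounded symmetric tensor field with eigenvalues at least $k_0>0$. The boundary is divided into finitely many straight *sides*. Both partitions $\partial\Omega=\Gamma_D\cup\Gamma_N=\Gamma_F\cup\Gamma_P$ consist of whole sides, and $\Gamma_D\neq\emptyset$. If $\Gamma_N\cup\Gamma_P=\emptyset$, we assume $\int_\Omega g=0$ and take pressures modulo constants.

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\Omega)$ and $H^s(\Omega)$, and $\|\cdot\|_X$ for the $L^2$ norm on a set $X$. For vectors, $\mathbf a\times\mathbf b=a_1b_2-a_2b_1$ and $\mathbf a^\perp=(-a_2,a_1)$. The tangent is $\mathbf t=\mathbf n^\perp$, and $dv=\partial_{\mathbf t}v\,ds$.

**2.2. Finite element spaces.** Let $\mathcal T^h$ be a conforming mesh of strictly convex quadrilaterals whose vertices include the end points of the sides. A cell $K$ has diameter $h_K$, and $h=\max h_K$. The function $\mathsf h$ equals $h_K$ on $K$ and on its boundary edges.

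Let $F_K:[-1,1]^2\to K$ be the bilinear map, whose Jacobian $J$ is affine and positive. Let $\mathbb Q_r$ denote the polynomials of degree at most $r$ in each variable. For $r\ge1$ set
$$S_h=\{v\in C^0(\overline\Omega):v\circ F_K\in\mathbb Q_r\ \forall K\},\qquad Q_h=\{q\in L^2(\Omega):q\circ F_K\in\mathbb Q_{r-1}\ \forall K\},$$
and $S_{h,0}=S_h\cap H^1_0(\Omega)$. With $\Pi$ the $L^2$ projection onto $Q_h$, define
$$Dv=\Pi\nabla v,\qquad \varepsilon_h(\mathbf v)=\Pi\varepsilon(\mathbf v),\qquad \operatorname{div}_h\mathbf v=\Pi\nabla\cdot\mathbf v .$$
Let $T_h$ be the space of discontinuous piecewise polynomials of degree $r-1$ on the boundary edges, and let $\pi$ be the $L^2(\partial\Omega)$ projection onto it.

Every cell has four edges and $\Omega$ is simply connected. The vertices can therefore be given signs $\chi=\pm1$ that alternate along each edge. Let $L_r$ be the Legendre polynomial. The *hourglass function* $H$ is defined by
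$$H\circ F_K=\pm L_r(\hat x)L_r(\hat y),\qquad H=\chi^r\ \text{ at the vertices}.$$
On each edge it is the multiple of $L_r$ with these end values. Hence $H\in S_h$ and $\pi H=0$.

Let $\Sigma$ be any union of sides. Attach to each boundary point the normal line if the point lies in $\Sigma$, and the tangent line otherwise. The maximal connected pieces $\Gamma_1,\dots,\Gamma_m$ of $\partial\Omega$ on which the direction of this line is constant are called *arcs*. Choose a unit vector $\boldsymbol\nu_i$ in that direction, and put $\boldsymbol\nu=\boldsymbol\nu_i$ on $\Gamma_i$. The two vectors at a junction of arcs are linearly independent. Define
$$\mathbf V_h(\Sigma)=\{\mathbf v\in S_h^2:\ \pi(\mathbf v\cdot\boldsymbol\nu)=0\}.$$
The constraint says that $\mathbf v\cdot\boldsymbol\nu$ vanishes at the $r$ Gauss points of each boundary edge. By continuity, it is equivalent to
$$\mathbf v\cdot\boldsymbol\nu_i=c_i(\mathbf v)H\quad\text{on }\Gamma_i,\qquad i=1,\dots,m, \tag{2.2}$$
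for some $c(\mathbf v)\in\mathbb R^m$. We let $Q_h(\Sigma)$ be the mean-zero subspace of $Q_h$ if $\Sigma=\partial\Omega$, and $Q_h$ itself otherwise. Then $\operatorname{div}_h$ maps $\mathbf V_h(\Sigma)$ into $Q_h(\Sigma)$.

**2.3. Fully-discrete model.** Take the arcs that belong to $\Sigma=\Gamma_D$. A discrete displacement consists of a field and one scalar per arc:
$$\mathbf X_h=\{(\mathbf v,c)\in S_h^2\times\mathbb R^m:\ \mathbf v\cdot\boldsymbol\nu_i=c_iH\text{ on the sides of }\Gamma_i\text{ that lie in }\Gamma_D\}.$$
We write $\mathbf v$ for the pair and $c(\mathbf v)$ for its second entry. By (2.2), $\mathbf V_h(\Gamma_D)\subset\mathbf X_h$. On $\Gamma_i\cap\Gamma_N$, where $\boldsymbol\nu_i=\pm\mathbf t$, put
$$j(\mathbf v)=\partial_{\mathbf t}\big(\mathbf v\cdot\boldsymbol\nu_i-c_i(\mathbf v)H\big)-\boldsymbol\nu_i\cdot\varepsilon_h(\mathbf v)\mathbf t .$$
The elastic form is
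$$\begin{aligned}a_h(\mathbf u,\mathbf v)={}&(\varepsilon_h(\mathbf u),\varepsilon_h(\mathbf v))-(\varepsilon_h(\mathbf u)\mathbf n,\pi\mathbf v)_{\Gamma_D}-(\varepsilon_h(\mathbf v)\mathbf n,\pi\mathbf u)_{\Gamma_D}\\&+\theta(\mathsf h^{-1}\pi\mathbf u,\pi\mathbf v)_{\Gamma_D}+(\mathsf h\,j(\mathbf u),j(\mathbf v))_{\Gamma_N}+c(\mathbf u)\cdot c(\mathbf v).\end{aligned}$$
The terms on $\Gamma_D$ impose the tangential condition by Nitsche's method [18]. We fix $\theta\ge2C_I^2+1$, where $\|\mathsf h^{1/2}q\|_{\partial\Omega}\le C_I\|q\|$ for $q\in Q_h$.

For $\mathbf v\in S_h^2$, let $\boldsymbol\gamma_K$ be the coefficient of $H\circ F_K$ in the tensor Legendre expansion of $\mathbf v\circ F_K$. Let $\boldsymbol\gamma$ be the resulting piecewise constant field, and put $\tilde{\mathbf v}=\mathbf v-\boldsymbol\gamma H$. The fields $\mathbf v$ and $\tilde{\mathbf v}$ agree at all Gauss points. The load is
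$$\mathcal F(t;\mathbf v)=(\mathbf f(t),\tilde{\mathbf v})+(\mathbf g_N(t),\pi\mathbf v)_{\Gamma_N}.$$

The flux space $\mathbf W_h\subset H_{div}(\Omega)$ is the Piola-mapped Raviart–Thomas space whose reference divergences fill $\mathbb Q_{r-1}$, with zero normal component on $\Gamma_F$. Let $t_n=n\Delta t$ with $N\Delta t=T$. A superscript $n$ denotes the value at $t_n$, and a bar denotes the mean over $(t_{n-1},t_n)$.

The method is: for $n=1,\dots,N$, find $(\mathbf u_h^n,\mathbf z_h^n,p_h^n)\in\mathbf X_h\times\mathbf W_h\times Q_h$ such that, for all $(\mathbf v,\mathbf w,q)$ in the same space,
$$a_h(\mathbf u_h^n,\mathbf v)+(\lambda\operatorname{div}_h\mathbf u_h^n-p_h^n,\nabla\cdot\mathbf v)=\mathcal F(t_n;\mathbf v), \tag{2.3a}$$
$$(k^{-1}\mathbf z_h^n,\mathbf w)-(p_h^n,\nabla\cdot\mathbf w)=(\mathbf b^n,\mathbf w), \tag{2.3b}$$
$$(\nabla\cdot(\mathbf u_h^n-\mathbf u_h^{n-1}),q)+\Delta t(\nabla\cdot\mathbf z_h^n,q)=\Delta t(\bar g^n,q). \tag{2.3c}$$
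The initial condition is $\operatorname{div}_h\mathbf u_h^0=\Pi\nabla\cdot\mathbf u^0$. After rescaling the last two equations the system is symmetric, and (2.3c) conserves mass exactly on each cell.

REMARK 2.1. *If $m=1$, every term of (2.3) vanishes on the field $H\boldsymbol\nu_1^\perp$. In this case displacements, and their $L^2$ norms, are taken modulo its multiples.*

**3. The inf-sup condition.** In this section the mesh and the degree are arbitrary.

**3.1. Identities for the reduced gradient.**

LEMMA 3.1. *For $v,w\in S_h$, the fields $Dv$ and $\nabla v$ agree at the $r\times r$ Gauss points of each cell, and*
$$\int_\Omega Dv\times Dw=\oint_{\partial\Omega}v\,dw. \tag{3.1}$$
*The kernel of $D$ is spanned by $1$ and $H$, both on a single cell and on $S_h$.*

*Proof.* We work on the reference square, where the Gauss rule is exact on $\mathbb Q_{2r-1}$. The components of $J\nabla v$ belong to $\mathbb Q_r$. Let $G\in\mathbb Q_{r-1}^2$ interpolate $\nabla v$ at the Gauss points. For $q\in\mathbb Q_{r-1}$, the rule integrates both $qJ\nabla v$ and $qJG$ exactly. Their integrals therefore agree, and $G=Dv$.

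Likewise, $J\,Dv\times Dw$ and $J\,\nabla v\times\nabla w=\hat\nabla v\times\hat\nabla w$ belong to $\mathbb Q_{2r-1}$ and agree at the Gauss points. Hence $\int_KDv\times Dw=\int_K\nabla v\times\nabla w=\oint_{\partial K}v\,dw$. Summing over $K$ gives (3.1).

Write $v\circ F_K=\sum v_{ij}L_i(\hat x)L_j(\hat y)$. Its $\hat x$ derivative has degree at most $r-1$ in $\hat x$, so it vanishes at the Gauss points exactly when it is divisible by $L_r(\hat y)$. This means that $v_{ij}=0$ for $i\ge1$, $j<r$. Together with the symmetric condition, this leaves only $v_{00}$ and $v_{rr}$. Finally, $1$ and $H$ are independent on each edge, so their coefficients agree on neighbouring cells. □

For a $2\times2$ matrix let $\operatorname{cof}A$ be its cofactor matrix, which has the same trace and determinant as $A$. Applying (3.1) to the components gives
$$(\operatorname{cof}D\boldsymbol\phi,D\mathbf w)=\oint\mathbf w\times d\boldsymbol\phi,\qquad 2\int_\Omega\det D\boldsymbol\phi=\oint\boldsymbol\phi\times d\boldsymbol\phi\qquad\forall\,\boldsymbol\phi,\mathbf w\in S_h^2. \tag{3.2}$$

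LEMMA 3.2. *There is an orthogonal decomposition $Q_h^{2\times2}=D(S_{h,0}^2)\oplus\operatorname{cof}D(S_h^2)$. If $\tau\in Q_h^{2\times2}$ is orthogonal to $D\mathbf V_h(\Sigma)$, then $\tau=\operatorname{cof}D\boldsymbol\phi$ for some $\boldsymbol\phi\in S_h^2$ such that $\boldsymbol\phi\cdot\boldsymbol\nu_i$ is constant on each $\Gamma_i$.*

*Proof.* Orthogonality follows from (3.2). Divide every cell into $r\times r$ subcells. The refined mesh has $\dim Q_h$ cells, $\dim S_h$ vertices and $\dim S_{h,0}$ interior vertices. Euler's formula for a quadrangulated disc gives
$$2\dim Q_h=\dim S_{h,0}+\dim S_h-2 .$$
By Lemma 3.1, $D$ is injective on $S_{h,0}$ and has a two-dimensional kernel on $S_h$. The dimensions of the two summands therefore add up to $4\dim Q_h$, which proves the decomposition.

Next we identify $\pi S_h$. The boundary traces of $S_h$ form a space of the same dimension as $T_h$, and the kernel of $\pi$ on this space is spanned by $H$. Moreover, $\oint\pi w\,dH=\oint w\,dH=-\oint H\,dw=0$. Hence $\pi S_h$ is the orthogonal complement of $\partial_{\mathbf t}H$ in $T_h$.

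It follows that, as $\mathbf w$ ranges over $\mathbf V_h(\Sigma)$, the projection $\pi\mathbf w$ ranges over all fields $\rho\,\boldsymbol\nu^\perp$ with $\rho\in T_h$ orthogonal to both components of $\boldsymbol\nu\,\partial_{\mathbf t}H$.

Since $S_{h,0}^2\subset\mathbf V_h(\Sigma)$, the decomposition gives $\tau=\operatorname{cof}D\boldsymbol\phi$. By (3.2), $\oint\rho\,\boldsymbol\nu\cdot d\boldsymbol\phi=0$ for all such $\rho$. As $\boldsymbol\nu\cdot\partial_{\mathbf t}\boldsymbol\phi\in T_h$, there is $\mathbf d\in\mathbb R^2$ with
$$\boldsymbol\nu\cdot\partial_{\mathbf t}\boldsymbol\phi=(\boldsymbol\nu\cdot\mathbf d)\,\partial_{\mathbf t}H .$$
Replacing $\boldsymbol\phi$ by $\boldsymbol\phi-\mathbf dH$ leaves $D\boldsymbol\phi$ unchanged and completes the proof. □

**3.2. The inf-sup estimate.** On a general polygon, the space must resolve $m$ fixed fields to a fixed accuracy. To construct them, recall that every $L^2$ function of mean zero is the divergence of an $H^1_0$ field, with a bound on its norm [8]. If $\Sigma\ne\partial\Omega$, fix a smooth field $\boldsymbol\zeta$ that is supported near an interior point of a side outside $\Sigma$, is normal to that side, and has $\oint\boldsymbol\zeta\cdot\mathbf n=1$. If $\Sigma=\partial\Omega$, put $\boldsymbol\zeta=0$.

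Near each boundary point, the conditions
$$\boldsymbol\psi_j\cdot\boldsymbol\nu_i=\delta_{ij}\quad\text{on }\Gamma_i,\qquad i=1,\dots,m, \tag{3.3}$$
have a constant solution. A partition of unity gives a smooth global solution. By adding a multiple of $\boldsymbol\zeta$ and an $H_0^1$ field, we arrange that $\nabla\cdot\boldsymbol\psi_j$ is zero if $\Sigma\neq\partial\Omega$ and constant otherwise. Set
$$E_h=\max_j\ \min\{\|\nabla(\boldsymbol\psi_j-\boldsymbol\psi_{j,h})\|:\ \boldsymbol\psi_{j,h}\in S_h^2\text{ satisfies (3.3)}\}.$$
This number cannot increase when $S_h$ is enlarged. It tends to zero with $h$ on shape regular meshes, by interpolation of the smooth part and density for the $H^1_0$ part.

THEOREM 3.3. *Let $r\geq1$ and let $\mathcal T^h$ be any mesh. The inequality*
$$\sup_{\mathbf w\in\mathbf V_h(\Sigma),\ D\mathbf w\neq0}\frac{(q,\nabla\cdot\mathbf w)}{\|D\mathbf w\|}\ \ge\ \beta\|q\|\qquad\forall q\in Q_h(\Sigma) \tag{3.4}$$
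*holds in each of the following cases.*

(i) *$\Omega$ is convex and $\Sigma=\partial\Omega$. Then $\beta=1$.*

(ii) *$E_h\le1/(3m)$. Then $\beta>0$ depends only on $\Omega$ and $\Sigma$.*

*Proof.*

*Step 1, reduction to a boundary term.* Let $D\mathbf v$ be the orthogonal projection of $qI$ onto $D\mathbf V_h(\Sigma)$, and let $\tau=qI-D\mathbf v$. Since $(q,\nabla\cdot\mathbf w)=(qI,D\mathbf w)$, the supremum in (3.4) equals $S:=\|D\mathbf v\|$. Also
$$\|\tau\|^2=2\|q\|^2-S^2,\qquad\|\tau\|^2=(q,\operatorname{tr}\tau).$$
The identity $|\tau|^2+2\det\tau=(\operatorname{tr}\tau)^2+(\tau_{12}-\tau_{21})^2$ yields
$$2\|\tau\|^2\le\|q\|^2+\|\operatorname{tr}\tau\|^2\le\|q\|^2+\|\tau\|^2+2\int_\Omega\det\tau .$$
Thus $\|q\|^2\le S^2+2\int_\Omega\det\tau$.

Take $\boldsymbol\phi$ from Lemma 3.2. Let $a_i$ be the value of $\boldsymbol\phi\cdot\boldsymbol\nu_i$ on $\Gamma_i$, and write the increment of $\boldsymbol\phi$ along $\Gamma_i$ as $\ell_i\boldsymbol\nu_i^\perp$. On $\Gamma_i$ we have, for any $\mathbf w$,
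$$\mathbf w\times d\boldsymbol\phi=(\mathbf w\cdot\boldsymbol\nu_i)\,d(\boldsymbol\phi\cdot\boldsymbol\nu_i^\perp). \tag{3.5}$$
Taking $\mathbf w=\boldsymbol\phi$ and using (3.2), we obtain
$$\|q\|^2\le S^2+\sum_{i=1}^ma_i\ell_i. \tag{3.6}$$

*Step 2, the convex case.* The arcs are now the edges of the polygon $\Omega=\{\mathbf x:\mathbf x\cdot\boldsymbol\nu_i<d_i\ \forall i\}$, and we take $\boldsymbol\nu_i$ to be the outer normals. We have
$$\sum_ia_i|\Gamma_i|=\int_\Omega\nabla\cdot\boldsymbol\phi=\int_\Omega\operatorname{tr}\tau=2\int_\Omega q-\oint\mathbf v\cdot\mathbf n=0 .$$
For small $|s|$, let $\Omega_s=\{\mathbf x:\mathbf x\cdot\boldsymbol\nu_i<d_i+sa_i\ \forall i\}$. Its corners are $\mathbf x_j+s\boldsymbol\phi(\mathbf x_j)$, where $\mathbf x_j$ are the corners of $\Omega$, and its edges have lengths $|\Gamma_i|+s\ell_i$. Therefore
$$|\Omega_s|=|\Omega|+s\sum_ia_i|\Gamma_i|+\frac{s^2}2\sum_ia_i\ell_i=|\Omega|+\frac{s^2}2\sum_ia_i\ell_i .$$
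Since $\frac12(\Omega_s+\Omega_{-s})\subset\Omega$, the Brunn–Minkowski inequality [23] gives
$$|\Omega|^{1/2}\ge\tfrac12\big(|\Omega_s|^{1/2}+|\Omega_{-s}|^{1/2}\big)=|\Omega_s|^{1/2}.$$
Hence $\sum a_i\ell_i\le0$, and (3.6) proves (i).

*Step 3, the general case.* Subtract a constant from $\boldsymbol\phi$ so that it vanishes at the starting point of $\Gamma_1$. Then $|a_i|\le\sum_j|\ell_j|$, and (3.6) gives $\|q\|\le S+\sum_j|\ell_j|$. By (3.2), (3.3), (3.5) and $(q,\nabla\cdot\boldsymbol\psi_j)=0$,
$$\ell_j=(\tau,D\boldsymbol\psi_{j,h})=(q,\nabla\cdot(\boldsymbol\psi_{j,h}-\boldsymbol\psi_j))-(D\mathbf v,D\boldsymbol\psi_{j,h}).$$
Consequently $|\ell_j|\le\sqrt2E_h\|q\|+(\|\nabla\boldsymbol\psi_j\|+E_h)S$. Since $\sqrt2\,mE_h<1/2$, the terms containing $\|q\|$ can be absorbed, and (ii) follows. □

**4. Existence and uniqueness of solutions to the fully-discrete model.** Theorem 3.3 constrains one displacement component on the boundary. We now show that the other component can be made small on $\Sigma$. Applied with $\Sigma=\Gamma_D$, this controls the pressure. Applied with $\Sigma=\Gamma_N$, it gives Korn's inequality.

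From here on $r$ is fixed and the mesh is shape regular: the edges of each cell are comparable to its diameter, and its angles are bounded away from $0$ and from the straight angle. We also assume that $h\le h_0$ and
$$h_K\le A\,h_{K'}+\eta\operatorname{dist}(K,K')\quad\text{for all }K\text{ and all }K'\text{ with a boundary edge}. \tag{4.1}$$
Here $A$ is arbitrary. The numbers $\eta,h_0>0$ are fixed in the proof of Theorem 4.3. They depend only on $\Omega$, its boundary partition, $r$ and the shape regularity. The constant $C$ may depend also on $A$ and $\theta$.

Quasi-uniform meshes satisfy (4.1). So do the usual algebraically graded meshes at corners, because $x^\kappa\le\eta x+C(\eta,\kappa)$ for $x\ge0$ and $0\le\kappa<1$.

**4.1. Norms and inequalities.** On $\mathbf X_h$ we use
$$|||\mathbf v|||^2=\|D\mathbf v\|^2+\|\mathsf h^{-1/2}\pi\mathbf v\|_{\Gamma_D}^2+\|\mathsf h^{1/2}j(\mathbf v)\|_{\Gamma_N}^2+|c(\mathbf v)|^2 .$$
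For a discontinuous piecewise $\mathbb Q_r$ function $w$, let $w^c\in S_h$ take at each Lagrange node the value from one adjacent cell. Write $\nabla_h$ for the cellwise gradient and $[\cdot]$ for the jump across an interior edge $e$. Scaling gives
$$\|\mathsf h^{-1}(w-w^c)\|^2+\|\mathsf h^{-1/2}(w-w^c)\|_{\partial\Omega}^2+\|\nabla_h(w-w^c)\|^2\le C\sum_e\|[w]\|_{L^\infty(e)}^2. \tag{4.2}$$

LEMMA 4.1. *Let $\mathbf v=\tilde{\mathbf v}+\boldsymbol\gamma H\in S_h^2$, and let $\boldsymbol\gamma_\Omega$ be the mean of $\boldsymbol\gamma$. Then*
$$\|\nabla\tilde{\mathbf v}\|_K+\operatorname{osc}_K\tilde{\mathbf v}\le C\|D\mathbf v\|_K,\qquad\sum_e\|[\tilde{\mathbf v}]\|^2_{L^\infty(e)}\le C\|D\mathbf v\|^2, \tag{4.3}$$
$$\|\boldsymbol\gamma-\boldsymbol\gamma_\Omega\|+\|\boldsymbol\gamma-\boldsymbol\gamma_\Omega\|_{\partial\Omega}\le C\|D\mathbf v\|. \tag{4.4}$$
*If $\mathbf v\cdot\boldsymbol\nu_i=c_iH$ on a boundary edge $e$ of $K$, then*
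$$\|\tilde{\mathbf v}\cdot\boldsymbol\nu_i\|_{L^\infty(e)}=|c_i-\boldsymbol\gamma_K\cdot\boldsymbol\nu_i|\le C\|D\mathbf v\|_K. \tag{4.5}$$

*Proof.* By Lemma 3.1 and shape regularity, $\|D\mathbf v\|_K$ is equivalent to the Euclidean norm of the reference gradients of $\tilde{\mathbf v}$ at the Gauss points. Among polynomials with no $L_rL_r$ component, this seminorm vanishes only on constants. Equivalence of norms gives the first estimate.

On an interior edge, $[\tilde{\mathbf v}]=-[\boldsymbol\gamma]H$ has mean zero. Its maximum, which is $|[\boldsymbol\gamma]|$, is therefore bounded by the oscillations of $\tilde{\mathbf v}$ on the two cells. This proves the second estimate. The same argument applied to $\tilde{\mathbf v}\cdot\boldsymbol\nu_i=(c_i-\boldsymbol\gamma_K\cdot\boldsymbol\nu_i)H$ proves (4.5). Finally, (4.4) follows from (4.2) for $\boldsymbol\gamma$, together with the Poincaré and trace inequalities for $\boldsymbol\gamma^c$. □

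LEMMA 4.2. *There is $\varrho_0>0$ with the following property. Let $\varrho:\overline\Omega\to(0,\varrho_0]$ have Lipschitz constant at most $1/10$. Let $\mathbf y\in H^1(\Omega)^2$ satisfy $\nabla\cdot\mathbf y=0$, and $\mathbf y\cdot\boldsymbol\nu=0$ on $\partial\Omega$. Then there is a smooth field $\mathbf y_\varrho$ with the same two properties and*
$$\|\varrho^{-1}(\mathbf y-\mathbf y_\varrho)\|+\|\nabla\mathbf y_\varrho\|+\|\varrho\nabla^2\mathbf y_\varrho\|\le C\|\nabla\mathbf y\|. \tag{4.6}$$
*Both $\varrho_0$ and $C$ depend only on the polygon and its sides.*

*Proof.* Write $\mathbf y=(\nabla\psi)^\perp$ with $\psi\in H^2(\Omega)$; see [8]. Then $\psi$ is constant on each side in $\Sigma$, and $\partial_{\mathbf n}\psi=0$ on the other sides.

Choose discs $B_j$ of bounded overlap, with radii $\varrho_j$ comparable to $\varrho$ on $B_j\cap\Omega$, such that the discs $\frac14B_j$ cover $\overline\Omega$. We require each $B_j\cap\Omega$ to be a sector centred at an end point of a side, a half disc centred on a single side, or a full disc. Such a cover is obtained by selecting the three kinds in this order and reducing $\varrho_j/\varrho$ by a fixed factor at each stage.

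Normalizing radial bumps supported in $\frac12B_j$ gives a partition of unity $\varphi_j$ with $|\nabla^i\varphi_j|\le C\varrho_j^{-i}$ for $i\le3$. Each bump is centred on every side that it meets, so $\partial_{\mathbf n}\varphi_j=0$ on $\partial\Omega$.

For each $j$ there is an affine function $l_j$ with $l_j=\psi$ on $B_j\cap\Sigma$, with $\partial_{\mathbf n}l_j=0$ on the rest of $B_j\cap\partial\Omega$, and with
$$\varrho_j^{-2}\|\psi-l_j\|_{B_j\cap\Omega}+\varrho_j^{-1}\|\nabla(\psi-l_j)\|_{B_j\cap\Omega}\le C\|\nabla^2\psi\|_{B_j\cap\Omega}.$$
To see this, subtract the value of $\psi$ at the centre and rescale to one of finitely many model domains. The boundary conditions then define a closed subspace of $H^2$. By compactness, the $H^2$ seminorm on this subspace is equivalent to the norm modulo its affine members.

Put $\psi_\varrho=\sum_j\varphi_jl_j$ and $\mathbf y_\varrho=(\nabla\psi_\varrho)^\perp$. The boundary conditions are preserved. The first two terms in (4.6) are bounded by differentiating $\psi-\psi_\varrho=\sum_j\varphi_j(\psi-l_j)$. For the third, differentiate $\psi_\varrho-l_i=\sum_j\varphi_j(l_j-l_i)$ on $\frac12B_i\cap\Omega$. For each contributing $j$, the set $B_i\cap B_j\cap\Omega$ contains a disc of radius comparable to $\varrho_i$. The local estimates on that disc bound the affine function $l_j-l_i$ on all of $B_i$. □

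**4.2. A right inverse of the divergence.**

THEOREM 4.3. *For each union of sides $\Sigma$ there is a linear map $R_\Sigma:Q_h(\Sigma)\to\mathbf V_h(\Sigma)$ such that $\mathbf w=R_\Sigma q$ satisfies*
$$\operatorname{div}_h\mathbf w=q,\qquad\|D\mathbf w\|+\|\mathsf h^{-1/2}\pi\mathbf w\|_\Sigma+|c(\mathbf w)|\le C\|q\|. \tag{4.7}$$

*Proof.*

*Step 1, a solenoidal field with nearly the same trace.* For $h_0$ small, Theorem 3.3(ii) and duality give $\mathbf v\in\mathbf V_h(\Sigma)$ with $\operatorname{div}_h\mathbf v=q$ and $\|D\mathbf v\|\le C\|q\|$.

Modify $\tilde{\mathbf v}^c$ by removing its $\boldsymbol\nu$ component at the boundary nodes and setting it to zero at junctions of arcs. Call the result $\mathbf v^*$, so that $\mathbf v^*\cdot\boldsymbol\nu=0$ on $\partial\Omega$. By (4.2), (4.3), (4.5) and the independence of the two directions at a junction,
$$\|\nabla\mathbf v^*\|+\|\mathsf h^{-1/2}(\tilde{\mathbf v}-\mathbf v^*)\|_{\partial\Omega}\le C\|q\|. \tag{4.8}$$
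Subtracting a multiple of $\boldsymbol\zeta$ and an $H^1_0$ field from $\mathbf v^*$, we obtain $\mathbf y$ with
$$\nabla\cdot\mathbf y=0,\qquad\mathbf y\cdot\boldsymbol\nu=0\text{ on }\partial\Omega,\qquad\mathbf y=\mathbf v^*\text{ on }\Sigma,\qquad\|\nabla\mathbf y\|\le C\|q\|.$$

*Step 2, removing the smooth part of the trace.* For $M\ge1$ define
$$\varrho(\mathbf x)=\max_K\big(Mh_K-\operatorname{dist}(\mathbf x,K)/10\big).$$
This function has Lipschitz constant at most $1/10$, and $Mh_K\le\varrho\le Mh$ on $K$. Suppose that $Mh_0\le\varrho_0$. Let $\mathbf y_h$ be the bilinear interpolant of the field $\mathbf y_\varrho$ from Lemma 4.2, and put $\mathbf w=\mathbf v-\mathbf y_h\in\mathbf V_h(\Sigma)$. Since $\mathbf y_\varrho$ is solenoidal,
$$\|q-\operatorname{div}_h\mathbf w\|\le C\|\mathsf h\nabla^2\mathbf y_\varrho\|\le C_1M^{-1}\|q\|,\qquad\|D\mathbf w\|\le C\|q\|.$$
The constant $C_1$ is independent of $M$ and $A$. Fix $M=\max(1,2C_1)$ and $\eta=1/(10M)$, and reduce $h_0$ accordingly.

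By (4.1), $\varrho\le MAh_{K'}$ on every cell $K'$ with a boundary edge. The trace inequality on these cells and (4.6) give
$$\|\mathsf h^{-1/2}(\mathbf y-\mathbf y_h)\|_{\partial\Omega}\le C\big(MA\|\varrho^{-1}(\mathbf y-\mathbf y_\varrho)\|+\|\nabla(\mathbf y-\mathbf y_\varrho)\|+\|\mathsf h\nabla^2\mathbf y_\varrho\|\big)\le C\|q\| .$$
On $\Sigma$ we have $\pi\mathbf w=\pi(\tilde{\mathbf v}-\mathbf v^*)+\pi(\mathbf y-\mathbf y_h)$, because $\pi H=0$. With (4.8), this yields $\|\mathsf h^{-1/2}\pi\mathbf w\|_\Sigma\le C\|q\|$.

*Step 3, iteration.* The residual $q-\operatorname{div}_h\mathbf w$ lies in $Q_h(\Sigma)$ and has norm at most $\|q\|/2$. Repeat the construction and sum the geometric series. The sum, again called $\mathbf w$, satisfies (4.7) except possibly for the bound on $c(\mathbf w)$.

Subtract $\boldsymbol\gamma_\Omega H$ from $\mathbf w$, which changes neither $D\mathbf w$ nor $\pi\mathbf w$. Integrating (4.5) over $\Gamma_i$ and using (4.4) now gives $|c_i(\mathbf w)|\le C\|D\mathbf w\|$. A linear choice of $\mathbf w$ is obtained by minimizing the sum of the squares of the three terms in (4.7). □

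**4.3. Korn's inequality and solvability.**

THEOREM 4.4. *For all $\mathbf u,\mathbf v\in\mathbf X_h$,*
$$\|D\mathbf v\|\le C\big(\|\varepsilon_h(\mathbf v)\|+\|\mathsf h^{1/2}j(\mathbf v)\|_{\Gamma_N}+|c(\mathbf v)|\big), \tag{4.9}$$
$$\|\mathbf v\|^2+|||\mathbf v|||^2\le Ca_h(\mathbf v,\mathbf v),\qquad|a_h(\mathbf u,\mathbf v)|\le C|||\mathbf u|||\,|||\mathbf v|||. \tag{4.10}$$

*Proof.* Let $\omega=D_1v_2-D_2v_1\in Q_h$. For (4.9) it suffices to bound $\|\omega\|$. The choice $\Sigma=\Gamma_N$ has the same arcs as $\Sigma=\Gamma_D$, with directions $\boldsymbol\nu_i^\perp$. Since $\Gamma_N\ne\partial\Omega$, we may put $\mathbf w=R_{\Gamma_N}\omega$. By (3.1),
$$\oint\mathbf w\cdot d\mathbf v=\int_\Omega Dw_1\times Dv_1+Dw_2\times Dv_2 .$$
The skew part of $D\mathbf v$ contributes $-\frac12(\omega,\operatorname{div}_h\mathbf w)=-\frac12\|\omega\|^2$ to the right side. Hence
$$\|\omega\|^2\le C\|\omega\|\,\|\varepsilon_h(\mathbf v)\|+2\Big|\oint\mathbf w\cdot d\mathbf v\Big| .$$
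Since $\pi(\mathbf w\cdot\boldsymbol\nu^\perp)=0$,
$$\oint\mathbf w\cdot d\mathbf v=\sum_i\int_{\Gamma_i}\pi\mathbf w\cdot\boldsymbol\nu_i\;d\big(\mathbf v\cdot\boldsymbol\nu_i-c_i(\mathbf v)H\big)+\sum_ic_i(\mathbf v)\int_{\Gamma_i}\mathbf w\cdot\boldsymbol\nu_i\,dH .$$
The integrand in the first sum vanishes on $\Gamma_D$. By the definition of $j$ and (4.7), that sum is at most $C\|\omega\|\big(\|\mathsf h^{1/2}j(\mathbf v)\|_{\Gamma_N}+\|\varepsilon_h(\mathbf v)\|\big)$.

For the second sum, note that $\int_eH\,d\mathbf w=0$ on each edge. Each integral therefore equals the increment of $H\mathbf w\cdot\boldsymbol\nu_i$ along $\Gamma_i$. If $m=1$ this is zero. Otherwise, (2.2) fixes two independent components of $\mathbf w$ at each junction, so $|\mathbf w|\le C|c(\mathbf w)|\le C\|\omega\|$ there. This proves (4.9).

The choice of $\theta$, Young's inequality and (4.9) give $|||\mathbf v|||^2\le Ca_h(\mathbf v,\mathbf v)$. Continuity follows from the inverse trace inequality.

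It remains to prove $\|\mathbf v\|\le C|||\mathbf v|||$. For $\tilde{\mathbf v}$ this follows from (4.2), (4.3) and Friedrichs' inequality, since $\int_{\Gamma_D}\tilde{\mathbf v}=\int_{\Gamma_D}\pi\mathbf v$. On an edge $e\subset\Gamma_i\cap\Gamma_N$ of a cell $K$,
$$j(\mathbf v)=\partial_{\mathbf t}\tilde{\mathbf v}\cdot\boldsymbol\nu_i-\boldsymbol\nu_i\cdot\varepsilon_h(\mathbf v)\mathbf t+(\boldsymbol\gamma_K\cdot\boldsymbol\nu_i-c_i)\,\partial_{\mathbf t}H .$$
Thus $|\boldsymbol\gamma_K\cdot\boldsymbol\nu_i-c_i|\le C(\|D\mathbf v\|_K+\|\mathsf h^{1/2}j(\mathbf v)\|_e)$. On $\Gamma_D$ we have (4.5) instead. Integrating over $\Gamma_i$ and using (4.4) gives $|\boldsymbol\gamma_\Omega\cdot\boldsymbol\nu_i|\le C|||\mathbf v|||$ for every $i$. This bounds $\boldsymbol\gamma_\Omega$, with the convention of Remark 2.1 if $m=1$. By (4.4) it also bounds $\|\boldsymbol\gamma H\|$. □

Write $R=R_{\Gamma_D}$. On $\mathbf V_h(\Gamma_D)$ we have $j(\mathbf w)=-\boldsymbol\nu\cdot\varepsilon_h(\mathbf w)\mathbf t$, so (4.7) becomes
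$$\operatorname{div}_hRq=q,\qquad|||Rq|||\le C\|q\|\qquad\forall q\in Q_h(\Gamma_D). \tag{4.11}$$

COROLLARY 4.5. *Each step of (2.3) has a unique solution.*

*Proof.* The system is square. With zero data, testing with the solution and using (4.10) gives $\mathbf u_h^n=0$ and $\mathbf z_h^n=0$. By (4.11), $p_h^n$ is zero if $\Gamma_N\ne\emptyset$ and constant otherwise. If $\Gamma_P\neq\emptyset$, a test flux with nonzero outflow shows that this constant vanishes. □

**5. Energy estimate for the fully-discrete model.** Let $\|\mathbf w\|_k=\|k^{-1/2}\mathbf w\|$, and let $|||\cdot|||_*$ be the dual norm on $\mathbf X_h$. Let $\|\cdot\|_Q$ be the $L^2$ norm, taken modulo constants if $\Gamma_N=\emptyset$.

LEMMA 5.1. *Let $(\mathbf u_h^n,\mathbf z_h^n,p_h^n)$ solve (2.3) with $\mathbf u_h^0=0$ and with right sides $G^n(\mathbf v)$, $(k^{-1}\mathbf d^n,\mathbf w)$ and $0$. Put $\Lambda=|||G^1|||_*+\sum_{n=2}^N|||G^n-G^{n-1}|||_*$. Then*
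$$\max_n\Big(|||\mathbf u_h^n|||^2+\lambda\|\operatorname{div}_h\mathbf u_h^n\|^2+\|p_h^n-\lambda\operatorname{div}_h\mathbf u_h^n\|_Q^2\Big)+\sum_n\Delta t\|\mathbf z_h^n\|_k^2\le C\Big(\Lambda^2+\sum_n\Delta t\|\mathbf d^n\|_k^2\Big).$$

*Proof.* Test with $(\mathbf u_h^n-\mathbf u_h^{n-1},\Delta t\,\mathbf z_h^n,p_h^n)$ and add the three equations. The pressure terms cancel. Summing up to $n=l$ and summing the load by parts gives
$$\begin{aligned}&a_h(\mathbf u_h^l,\mathbf u_h^l)+\lambda\|\operatorname{div}_h\mathbf u_h^l\|^2+\sum_{n\le l}\Delta t\|\mathbf z_h^n\|_k^2\\&\qquad\le2G^l(\mathbf u_h^l)-2\sum_{n=2}^l(G^n-G^{n-1})(\mathbf u_h^{n-1})+\sum_{n\le l}\Delta t\|\mathbf d^n\|_k^2 .\end{aligned}$$
The terms involving $G$ are at most $4\Lambda\max_n|||\mathbf u_h^n|||$. By (4.10) and Young's inequality, this bounds everything except the pressure. For the pressure, test (2.3a) with $Rq$, where $q$ is the projection of $p_h^n-\lambda\operatorname{div}_h\mathbf u_h^n$ onto $Q_h(\Gamma_D)$, and use (4.11). □

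**6. A-priori error analysis.** We first construct interpolants that satisfy the discrete mass balance exactly. Lemma 6.1 bounds their residual in the momentum equation, and Lemma 5.1 then gives the error estimate.

**6.1. Interpolation.** Let $I_h$ be Lagrange interpolation into $S_h$, with $c(I_h\mathbf u)=0$, and set
$$\hat{\mathbf u}=I_h\mathbf u+R\,\Pi\nabla\cdot(\mathbf u-I_h\mathbf u).$$
Then $\operatorname{div}_h\hat{\mathbf u}=\Pi\nabla\cdot\mathbf u$. On each cell, $S_h$ and $Q_h$ contain all polynomials of total degree $r$ and $r-1$, respectively. Standard interpolation and trace estimates, together with (4.10) and (4.11), give
$$\begin{aligned}&\|\mathbf u-\hat{\mathbf u}\|+\|\nabla\mathbf u-D\hat{\mathbf u}\|+\|\mathsf h^{1/2}(\nabla\mathbf u-D\hat{\mathbf u})\|_{\partial\Omega}\\&\qquad+\|\mathsf h^{-1/2}\pi\hat{\mathbf u}\|_{\Gamma_D}+\|\mathsf h^{1/2}j(\hat{\mathbf u})\|_{\Gamma_N}+|c(\hat{\mathbf u})|\le Ch^r\|\mathbf u\|_{r+1}.\end{aligned} \tag{6.1}$$

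Define $\hat p\in Q_h$ by projecting $p\circ F_K$ onto $\mathbb Q_{r-1}$ on the reference square. Let $I_{RT}$ be the Raviart–Thomas interpolant. The Piola identity and the $L^2$ interpolation estimate on shape regular quadrilaterals [1] give, for $\mathbf w\in\mathbf W_h$ and $q\in Q_h$,
$$\begin{aligned}(p-\hat p,\nabla\cdot\mathbf w)&=0,&\|p-\hat p\|&\le Ch^r\|p\|_r,\\(\nabla\cdot(\mathbf z-I_{RT}\mathbf z),q)&=0,&\|\mathbf z-I_{RT}\mathbf z\|&\le Ch^r\|\mathbf z\|_r.\end{aligned} \tag{6.2}$$

**6.2. Consistency.**

LEMMA 6.1. *At each time, the residual*
$$G(\mathbf v)=a_h(\hat{\mathbf u},\mathbf v)+(\lambda\operatorname{div}_h\hat{\mathbf u}-\hat p,\nabla\cdot\mathbf v)-\mathcal F(t;\mathbf v)$$
*depends linearly on $(\mathbf u,p)$ and satisfies*
$$|||G|||_*\le Ch^r\big(\|\mathbf u\|_{r+1}+\|\lambda\nabla\cdot\mathbf u\|_r+\|p\|_r\big).$$

*Proof.* Insert $\mathbf f=-\nabla\cdot\sigma$ and $\mathbf g_N=\sigma\mathbf n$, which shows the linearity. Integrate by parts on each cell. Using $\Pi\nabla_h\tilde{\mathbf v}=D\mathbf v$ and $\pi\tilde{\mathbf v}=\pi\mathbf v$, we find
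$$\begin{aligned}\mathcal F(t;\mathbf v)={}&(\sigma,D\mathbf v)-(\sigma\mathbf n,\pi\mathbf v)_{\Gamma_D}\\&+(\sigma-\Pi\sigma,\nabla_h\tilde{\mathbf v})-\sum_e(\sigma\mathbf n,[\tilde{\mathbf v}])_e-(\sigma\mathbf n,\tilde{\mathbf v}-\pi\tilde{\mathbf v})_{\partial\Omega}.\end{aligned}$$
On each edge, $[\tilde{\mathbf v}]$ and $\tilde{\mathbf v}-\pi\tilde{\mathbf v}$ are orthogonal to polynomials of degree $r-1$. We may therefore subtract a local polynomial approximation from $\sigma$ in the last two terms. By (4.3), the second line is at most $Ch^r\|\sigma\|_r\|D\mathbf v\|$.

On $\Gamma_D$ we have $\pi\mathbf v\cdot\mathbf n=0$, so $\sigma\mathbf n\cdot\pi\mathbf v=\varepsilon(\mathbf u)\mathbf n\cdot\pi\mathbf v$. The volume terms containing $\lambda$ cancel, because $\operatorname{div}_h\hat{\mathbf u}=\Pi\nabla\cdot\mathbf u$. What remains of $G(\mathbf v)$ is
$$(\varepsilon_h(\hat{\mathbf u})-\varepsilon(\mathbf u),\varepsilon_h(\mathbf v))-((\varepsilon_h(\hat{\mathbf u})-\varepsilon(\mathbf u))\mathbf n,\pi\mathbf v)_{\Gamma_D}+(p-\hat p,\operatorname{div}_h\mathbf v),$$
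together with the last four terms of $a_h(\hat{\mathbf u},\mathbf v)$. Each is bounded by (6.1) or (6.2). □

**6.3. The a-priori error estimate.** Let $P=p-\lambda\nabla\cdot\mathbf u$ and $P_h=p_h-\lambda\operatorname{div}_h\mathbf u_h$ be the exact and discrete total pressures.

THEOREM 6.2. *Let $r\ge1$, and let the mesh satisfy the assumptions of Section 4. Suppose that*
$$\mathcal N=\|\mathbf u\|_{H^1(H^{r+1})}+\|\lambda\nabla\cdot\mathbf u\|_{H^1(H^r)}+\|p\|_{H^1(H^r)}+k_0^{-1/2}\big(\|\mathbf z\|_{L^2(H^r)}+\|\mathbf z_t\|_{L^2(L^2)}\big)$$
*is finite. Then the solution of (2.3) satisfies*
$$\begin{aligned}\max_{1\le n\le N}\Big(\|\mathbf u^n-\mathbf u_h^n\|&+\|\nabla\mathbf u^n-D\mathbf u_h^n\|+\|P^n-P_h^n\|_Q+\frac{\|p^n-p_h^n\|_Q}{\sqrt{1+\lambda}}\Big)\\&+\Big(\sum_{n=1}^N\Delta t\|\mathbf z^n-\mathbf z_h^n\|_k^2\Big)^{1/2}\le C(T)\,(h^r+\Delta t)\,\mathcal N .\end{aligned}$$
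*The constant is independent of $h$, $\Delta t$, $\lambda$ and $k$.*

*Proof.* Put $\hat{\mathbf z}^n=I_{RT}\bar{\mathbf z}^n$. Only $\operatorname{div}_h\mathbf u_h^0$ enters the method, so we may take $\mathbf u_h^0=\hat{\mathbf u}^0$. Integrating the mass balance over $(t_{n-1},t_n)$ and using (6.2) shows that $\hat{\mathbf u}^n$ and $\hat{\mathbf z}^n$ satisfy (2.3c) exactly.

The auxiliary errors $(\hat{\mathbf u}^n-\mathbf u_h^n,\ \hat{\mathbf z}^n-\mathbf z_h^n,\ \hat p^n-p_h^n)$ therefore solve the problem of Lemma 5.1. The data are the residuals $G^n$ of Lemma 6.1 and $\mathbf d^n=\hat{\mathbf z}^n-\mathbf z^n$. Applying Lemma 6.1 to the solution and to its time increments gives $\Lambda\le C(T)h^r\mathcal N$. Furthermore,
$$\|\mathbf d^n\|\le Ch^r\|\bar{\mathbf z}^n\|_r+\int_{t_{n-1}}^{t_n}\|\mathbf z_t\|\,dt,$$
so that $\sum_n\Delta t\|\mathbf d^n\|_k^2\le C(h^r+\Delta t)^2\mathcal N^2$.

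Lemma 5.1 and (4.10) now bound the auxiliary errors in the displacement, the flux and the total pressure. The error in $p$ differs from the last of these by $\lambda\operatorname{div}_h(\hat{\mathbf u}^n-\mathbf u_h^n)$, which Lemma 5.1 bounds at the cost of a factor $\sqrt\lambda$. Adding the interpolation errors (6.1) and (6.2) completes the proof. □

REMARK 6.1. *For constant scalar $k$ we have $k^{-1/2}\mathbf z=k^{1/2}(\mathbf b-\nabla p)$, so $\mathcal N$ contains no negative power of the permeability. With the flux omitted and a single time step, the same proof gives convergence of order $r$ for the Stokes problem and for incompressible elasticity.*

**7. Conclusion.** In the plane, the instability of the $\mathbb Q_r$–$\mathbb Q_{r-1}$ pair can be removed by the quadrature rule and the treatment of the boundary alone. With reduced integration and the normal condition imposed at Gauss points, the pair attains the continuous inf-sup constant on every quadrilateral mesh of a convex polygon, for every degree. For poroelasticity this gives a method with vertex displacements and piecewise constant pressures that conserves mass on each cell and converges uniformly in the permeability, together with its analogues of every order.

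The treatment of clamped and traction boundaries uses the grading condition (4.1), and its constants may depend on $r$. Identity (3.1) and the dimension count in Lemma 3.2 are specific to two dimensions, and we make no claim for hexahedral meshes.
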